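# Shoji's orthogonality relation for enhanced varieties: a short proof and a necessary correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Shoji's paper [S, Theorem 5.5] identifies the fake-degree matrix of $S_n\ltimes(\mathbb Z/r)^n$ with a matrix of scalar products of Green functions on the enhanced variety of level $r$. We compute both sides using one count of pairs of flags and Molien's formula. The computation shows that the theorem is false as printed whenever $n\ge2$ and $r\ge3$. We determine exactly which entries are correct and prove those. We then prove the identity for all entries, with the same fake-degree matrix, after an explicit correction of one of the two families of functions.

## 1. Definitions and results

Fix $n$, $r$ and a prime power $q$, and put $t=q^{1/r}>1$. (Shoji's $q$ is our $t$, since his sums run over $\mathbb F_{t^r}$-points.) Let $V=\overline{\mathbb F}_q^{\,n}$, $G=GL(V)$ and $G_q=GL_n(\mathbb F_q)$.

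Throughout, $\lambda$ and $\mu$ are $r$-partitions of $n$, and
$$m_i=|\lambda^{(i)}|,\qquad m'_i=|\mu^{(i)}|,\qquad d_i=m_1+\dots+m_i,\qquad d'_i=m'_1+\dots+m'_i .$$
Let $E^\lambda$ be the irreducible representation of $S_m=S_{m_1}\times\dots\times S_{m_r}$ labelled by $\lambda$. It is defined over $\mathbb Q$.

### The fake-degree side

A *colouring of content $m$* is a map $c:\{1,\dots,n\}\to\{1,\dots,r\}$ taking each value $i$ exactly $m_i$ times. These colourings form the set $S_n/S_m$. So for any representation $E$ of $S_m$ we have a decomposition
$$\operatorname{Ind}_{S_m}^{S_n}E=\bigoplus_c E_c .$$

Let $W\subset GL_n(\mathbb C)$ be the group of monomial matrices whose nonzero entries are $r$-th roots of unity. Its irreducible representation $\rho^\lambda$ is $\bigoplus_cE^\lambda_c$, where $\operatorname{diag}(\zeta_1,\dots,\zeta_n)$ acts on $E^\lambda_c$ by $\prod_k\zeta_k^{c(k)-1}$. The matrix of [S, 5.1], which determines the Kostka functions, is
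$$\omega_{\lambda\mu}(t)=\frac{t^{(r-1)n}\,|G_q|}{|W|}\sum_{w\in W}\frac{\operatorname{tr}\bigl(w,\rho^\lambda\otimes(\rho^\mu)^*\bigr)}{\det(t-w)} .$$
Put $\tau(j)=r-j$ for $j<r$, and $\tau(r)=r$. Collecting all the powers of $t$ in [S, (5.5.1)] on its left side gives
$$\Omega_{\lambda\mu}=t^{-\sum_i(i-1)m_i-\sum_j(\tau(j)-1)m'_j}\;\omega_{\lambda\mu}(t).$$

### The geometric side

Let $\mathcal U$ be the set of $\mathbb F_q$-points $(x,v)=(x,v_1,\dots,v_{r-1})$ of $G\times V^{r-1}$ with $x$ unipotent. Put $\langle f,g\rangle=\sum_{z\in\mathcal U}f(z)g(z)$.

Let $\alpha$ be a composition of $n$ refining $m$. For a partial flag $F$ of type $\alpha$, write $F^i$ for its member of dimension $d_i$. Define
$$\widetilde X_\alpha=\{(x,v,F): x\in G,\ xF=F,\ v_i\in F^i\text{ for }i<r\}.$$
This is open in a vector bundle over a flag variety, so it is smooth and irreducible, of dimension $D=n^2+\sum_{i<r}d_i$. The map $\pi_\alpha$ that forgets $F$ is proper. Its image $X_m$ does not depend on $\alpha$, because an $x$-stable flag can be refined to a complete one.

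Let $Y\subset X_m$ be the dense open set of smooth points at which $x$ has distinct eigenvalues and each $v_i$ generates an $x$-stable subspace of dimension $d_i$. Over $Y$ the spaces $F^i$ are forced, and $F$ amounts to a distribution of the eigenlines of each $F^i/F^{i-1}$ into ordered blocks. Thus over $Y$ the map $\pi_{(1^n)}$ is a Galois covering $\psi$ with group $S_m$, and $\pi_\alpha$ is its quotient by $S_\alpha$.

For a representation $E$ of $S_m$, let $R^-_E$ be the Frobenius trace function on $\mathcal U$ of
$$\operatorname{IC}\bigl(X_m,\operatorname{Hom}_{S_m}(E,\psi_*\overline{\mathbb Q}_\ell)\bigr),$$
placed in degree $0$ on $Y$ and extended by zero. Write $R^-_\lambda$ when $E=E^\lambda$. When $r=1$, write simply $R_\lambda(x)$. Next, put
$$R^+_\lambda(x,v)=q^{-\sum_{i<j}m_im_j}\sum_{(V_1,\dots,V_r)}\ \prod_{i=1}^rR_{\lambda^{(i)}}(x_i).\tag{1}$$
The sum runs over decompositions $\mathbb F_q^n=V_1\oplus\dots\oplus V_r$ such that $\dim V_i=m_i$, $v_i\in V_i$ for $i<r$, and $x$ preserves the flag $(V_1\oplus\dots\oplus V_i)_i$. Here $x_i$ is the map induced by $x$ on the $i$-th graded piece. Extend $R^+$ additively to all $E$.

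These are Shoji's functions $Q^\pm_\lambda$ with their signs removed, as we now check from his definitions. (We use the constant local system on the torus in his definition of Green functions.)

- His covering attached to the torus $T_w$ is $\psi$ with Frobenius twisted by $w\in S_m$ [S, 2.1]. He defines $Q^-_\lambda$ by averaging the resulting traces against the character of $E^\lambda$ [S, (3.10.1)]. This extracts the multiplicity space of $E^\lambda$, so $Q^-_\lambda=(-1)^DR^-_\lambda$.
- For $Q^+_\lambda$ he pulls the corresponding complex on $\prod_i GL_{m_i}$ back to the variety of tuples $(x,v,V_1,\dots,V_r)$ occurring in (1). He then pushes forward with compact supports and rescales [S, 2.7, 2.11]. The trace formula gives $Q^+_\lambda=(-1)^{n^2+d_{r-1}}R^+_\lambda$.

These signs cancel the sign in [S, (5.5.1)]. So **Shoji's Theorem 5.5 is the assertion**
$$\Omega_{\lambda\mu}=\langle R^-_\lambda,R^+_\mu\rangle .\tag{S}$$

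By Shoji's Springer correspondence, $q^{-n(\lambda)}R^-_\lambda$ is the characteristic function of $\operatorname{IC}(\overline X_\lambda,\overline{\mathbb Q}_\ell)$, in the notation of [S, §4 and 6.1]. This explains the interest of (S), but it is not part of the statement and we do not use it.

### Results

**Theorem A.** *We always have $\langle R^-_\lambda,R^+_\mu\rangle\le\Omega_{\lambda\mu}$. The equality (S) holds if and only if there is no index $j$ with*
$$0<d_j<n\qquad\text{and}\qquad 0<d'_{j-1}<d'_j .$$

Thus (S) holds if $r\le2$, if $n=1$, or if at most one of $\mu^{(1)},\dots,\mu^{(r-1)}$ is nonempty. It fails for some pair whenever $n\ge2$ and $r\ge3$, so the printed theorem cannot be proved in full. Section 5 gives a counterexample that can be checked by hand.

To state the correction, let $\Xi=\mathbb Q[p_k^{(i)}:k\ge1,\ 1\le i\le r]$ be the ring of symmetric functions in $r$ alphabets. The $p^{(i)}_k$ are the power sums, and $s_\lambda=\prod_i s_{\lambda^{(i)}}$ denotes the Schur basis. The elements $P^{(i)}_k=p_k^{(1)}+\dots+p_k^{(i)}$ also generate $\Xi$ freely. Define a ring automorphism $\vartheta$ by
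$$\vartheta\bigl(P_k^{(i)}\bigr)=q^{-k(r-1-i)}\,p_k^{(i)}\quad(i<r),\qquad \vartheta\bigl(P_k^{(r)}\bigr)=P_k^{(r)} .$$
Write $\vartheta(s_\nu)=\sum_\mu C_{\nu\mu}s_\mu$, and put
$$R^\sharp_\mu=\sum_\nu C_{\nu\mu}R^-_\nu .$$

**Theorem B.** *For all $n,r,q$ and all $\lambda,\mu$,*
$$\Omega_{\lambda\mu}=\langle R^-_\lambda,R^\sharp_\mu\rangle .$$
*The function $R^\sharp_\mu$ is the only $\mathbb Q$-linear combination of the $R^-_\nu$ that satisfies this for all $\lambda$. It equals $R^+_\mu$ when $\mu^{(1)},\dots,\mu^{(r-2)}$ are empty, in particular when $r=2$.*

So [S, (5.5.1)] holds in full generality once $Q^+_\mu$ is replaced by $(-1)^{n^2+d'_{r-1}}R^\sharp_\mu$.

### Previous work and what is new

For $r=2$, Achar and Henderson [AH, §§4–5] obtained the orthogonality relation from semismall resolutions of orbit closures, the decomposition theorem, and a count of pairs of flags by relative position. I take the idea of that count from them.

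For general $r$, the only argument I know is Shoji's. It uses a character formula, a vanishing theorem for nonconstant local systems, an induction over centralisers of semisimple elements, and a count of normalisers of tori. The later papers [FI, S2] describe the Kostka functions through coherent cohomology, which is a different question.

The proof below needs none of these tools. The failure of (S), the criterion in Theorem A, and Theorem B appear to be new.

Besides the Grothendieck trace formula and the Bruhat decomposition, we use three standard facts.

1. **Small maps** [KW, III.7]. Let $\pi$ be a proper surjection, defined over $\mathbb F_q$, from a smooth irreducible variety of dimension $D$. Suppose that for each $e\ge1$ the points with $e$-dimensional fibre form a set of dimension less than $D-2e$. Then $R\pi_*\overline{\mathbb Q}_\ell$ is the IC extension of its restriction to any smooth dense open set over which $\pi$ is finite étale.

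2. **Molien's formula.** For a graded space $N$ and real $z>1$, put $H(N;z)=\sum_e z^{-n-e}\dim N_e$. Let $\mathbb C[y]=\mathbb C[y_1,\dots,y_n]=\operatorname{Sym}(\mathbb C^n)$. For a representation $M$ of a finite group $\Gamma\subset GL_n(\mathbb C)$,
$$\frac1{|\Gamma|}\sum_{w\in\Gamma}\frac{\operatorname{tr}(w,M)}{\det(z-w)}=H\bigl((M\otimes\mathbb C[y])^\Gamma;z\bigr).$$

3. **Characters of symmetric groups** [M, I.7]. The permutation modules $I_\alpha=\operatorname{Ind}_{S_\alpha}^{S_m}1$, for $\alpha$ refining $m$, span the representation ring of $S_m$ over $\mathbb Z$. Frobenius's formula says that $\sum_\nu\chi^\nu(w)s_\nu=\prod_\gamma p_{|\gamma|}$, where $\gamma$ runs over the cycles of $w$.

## 2. The functions count flags

All flags and subspaces being counted are defined over $\mathbb F_q$. A *random splitting* of $F$ is a choice of complements $V_i$ to $F^{i-1}$ in $F^i$, made uniformly and independently for $i=1,\dots,r$.

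**Lemma 1.** *With $F$ running over the $x$-stable flags of type $\alpha$,*
$$R^-_{I_\alpha}(x,v)=\#\{F: v_i\in F^i\text{ for all }i<r\},$$
$$R^+_{I_\alpha}(x,v)=\sum_F\Pr\,[\,v_i\in V_i\text{ for all }i<r\,].$$

*Proof.* We show that $\pi_\alpha$ is small, as Lusztig [L] and Borho–MacPherson [BM] did for $r=1$.

Partition $Z=\widetilde X_\alpha\times_{X_m}\widetilde X_\alpha$ according to the $G$-orbit of the pair of flags $(F,F')$. The stabiliser $\Gamma$ of such a pair is connected and contains a maximal torus. The corresponding piece of $Z$ is
$$G\times^\Gamma\Bigl(\Gamma\times\prod_{i<r}(F^i\cap F'^i)\Bigr).$$
It is irreducible of dimension at most $D$, and $x$ has distinct eigenvalues at its general point. Hence the part of $Z$ where $x$ has a repeated eigenvalue has dimension less than $D$.

Fibres of $\pi_\alpha$ of dimension $e\ge1$ occur only for such $x$. If they occur over a set of dimension $b$, it follows that $b+2e<D$. So $\pi_\alpha$ is small.

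Therefore $R\pi_{\alpha*}\overline{\mathbb Q}_\ell$ is the IC extension of $(\psi_*\overline{\mathbb Q}_\ell)^{S_\alpha}=\operatorname{Hom}_{S_m}(I_\alpha,\psi_*\overline{\mathbb Q}_\ell)$. The trace formula gives the first identity.

Now apply the case $r=1$ of that identity to each $x_i$ in (1). For the module $I_\alpha$, the product in (1) becomes the number of $x$-stable flags of type $\alpha$ refining $(V_1\oplus\dots\oplus V_i)_i$. Each flag has $q^{\sum_{i<j}m_im_j}$ splittings, which gives the second identity. ∎

## 3. Three formulas

The *position* of a pair of colourings $(c,c')$ of contents $m,m'$ is the $r\times r$ matrix $h$ with
$$h_{ij}=\#\{k:c(k)=i,\ c'(k)=j\}.$$
Symbols such as $h_{\le j,j}$ and $h_{>j,<j}$ denote sums of entries over the indicated rows and columns. Flags $F,F'$ whose types refine $m,m'$ have *position $h$* if $\dim(F^i\cap F'^j)=h_{\le i,\le j}$ for all $i,j$.

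Let $E,E'$ be representations of $S_m,S_{m'}$. Let $M_h$ be the $S_n$-module $\bigoplus E_c\otimes E'_{c'}$, summed over the pairs of position $h$. Define
$$\Phi_h(E,E')=\frac{|G_q|}{n!}\sum_{w\in S_n}\frac{\operatorname{tr}(w,M_h)}{\det(q-w)}=|G_q|\;H\bigl((M_h\otimes\mathbb C[y])^{S_n};q\bigr).\tag{2}$$
This is additive in $E$ and in $E'$. It is *strictly positive* when $E,E'\neq0$, because $\mathbb C[y]$ contains the regular representation of $S_n$.

**Lemma 2.** *The number of triples $(x,F,F')$, where $F,F'$ are flags of types $\alpha,\beta$ in position $h$ and $x\in G_q$ is a unipotent element fixing both, is $\Phi_h(I_\alpha,I_\beta)$.*

*Proof.* Let $u_k$ be the proportion of unipotent elements in $GL_k(\mathbb F_q)$. Every matrix splits uniquely into a nilpotent and an invertible part (the Fitting decomposition). Counting all $k\times k$ matrices in this way gives $u_0+\dots+u_k=q^{k^2}/|GL_k(\mathbb F_q)|$. Taking differences gives the formula of Fine and Herstein [FH]:
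$$u_k=q^{-k}\prod_{e=1}^k(1-q^{-e})^{-1}.$$

By the Bruhat decomposition, each $G_q$-orbit of pairs $(F,F')$ contains exactly one $S_n$-orbit of pairs of coordinate flags. Take such a pair. Let $A_{kl}$ be the number of basis vectors lying in the $k$-th block of $F$ and the $l$-th block of $F'$.

The stabiliser of the pair in $S_n$ is $S_A=\prod S_{A_{kl}}$. Its stabiliser in $G_q$ has a normal unipotent subgroup with quotient $\prod GL_{A_{kl}}(\mathbb F_q)$, so the proportion of unipotent elements in it is $\prod u_{A_{kl}}$. The number of triples over this $G_q$-orbit is therefore
$$|G_q|\prod_{k,l}u_{A_{kl}}=|G_q|\;H\bigl(\mathbb C[y]^{S_A};q\bigr).$$
The equality holds because symmetric polynomials in $k$ variables are freely generated in degrees $1,\dots,k$.

Finally, $M_h$ is the permutation module on pairs of coordinate flags of position $h$. Hence $(M_h\otimes\mathbb C[y])^{S_n}=\bigoplus_A\mathbb C[y]^{S_A}$, with one summand for each orbit of position $h$. Summing over these orbits proves the lemma. ∎

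**Proposition 3.** *With $\Phi_h=\Phi_h(E^\lambda,E^\mu)$, we have*
$$\Omega_{\lambda\mu}=\sum_h\Phi_h\prod_{j<r}q^{h_{\le j,j}},\tag{a}$$
$$\langle R^-_\lambda,R^-_\mu\rangle=\sum_h\Phi_h\prod_{j<r}q^{h_{\le j,\le j}},\tag{b}$$
$$\langle R^-_\lambda,R^+_\mu\rangle=\sum_h\Phi_h\prod_{j<r}\Bigl(1+\bigl(q^{h_{\le j,j}}-1\bigr)q^{-h_{>j,<j}}\Bigr).\tag{c}$$

Formula (a) is a form of [S, (5.10.1)], and (b) is a form of the $(-,-)$ case of [S, Proposition 3.11]. Formula (c) corrects the $(-,+)$ case of that proposition.

*Proof of (a).* Let $[e]\in\{0,\dots,r-1\}$ be the residue of $e$ modulo $r$. Apply Molien's formula to $\omega_{\lambda\mu}$, and take invariants under the diagonal subgroup of $W$ first. In the summand indexed by $(c,c')$, these invariants are
$$E^\lambda_c\otimes E^\mu_{c'}\otimes\prod_ky_k^{[c'(k)-c(k)]}\;\mathbb C[y_1^r,\dots,y_n^r].$$
So the $W$-invariants are $\bigoplus_h(M_h\otimes\mathbb C[y])^{S_n}$, with degree $e$ changed to $re+\sum h_{ij}[j-i]$. Thus
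$$\omega_{\lambda\mu}(t)=\sum_h\Phi_h\;t^{\,2(r-1)n-\sum h_{ij}[j-i]} .$$
The row and column sums of $h$ are $m$ and $m'$. In $\Omega_{\lambda\mu}$, the coefficient of $h_{ij}$ in the exponent of $t$ is therefore
$$2r-i-\tau(j)-[j-i].$$
This equals $r$ if $i\le j<r$, and $0$ otherwise, which proves (a).

*Proof of (b) and (c).* By additivity we may replace $E^\lambda,E^\mu$ by $I_\alpha,I_\beta$. Expand the scalar products by Lemma 1, fix a triple $(x,F,F')$ of position $h$, and sum over $v$.

In (b), the sum over $v$ is $\prod_{j<r}|F^j\cap F'^j|=\prod_{j<r}q^{h_{\le j,\le j}}$.

In (c), it is the product over $j<r$ of the expected sizes of $F^j\cap V_j$, for a random splitting $(V_j)$ of $F'$. The space $V_j$ consists of $0$ and one point in each nonzero coset of $F'^{j-1}$ in $F'^j$. Each such point is uniformly distributed in its coset. Exactly $q^{h_{\le j,j}}-1$ of these cosets meet $F^j$. In each of them, the proportion of points lying in $F^j$ is
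$$|F^j\cap F'^{j-1}|\,/\,|F'^{j-1}|=q^{-h_{>j,<j}}.$$
So the expected size is $1+(q^{h_{\le j,j}}-1)q^{-h_{>j,<j}}$.

In both cases the sum over $v$ depends only on $h$, and Lemma 2 counts the triples. ∎

## 4. Proofs of the theorems

**Proof of Theorem A.** Each factor in (c) is positive and at most the corresponding factor in (a). It is strictly smaller exactly when $h_{\le j,j}>0$ and $h_{>j,<j}>0$. Since every $\Phi_h$ is positive, the inequality follows, and it is strict exactly when this happens for some $h$ and $j$.

That condition says that there are colourings $c,c'$ and indices $k,l$ with
$$c(k)\le j<c(l),\qquad c'(l)<j=c'(k).$$
The two colourings can be chosen independently. So they exist exactly when $0<d_j<n$ and $0<d'_{j-1}<d'_j$. ∎

**Proof of Theorem B.** Fix $\lambda$. For an integer matrix $\epsilon=(\epsilon_{ij})$, put
$$f_\epsilon=\sum_\mu s_\mu\sum_h\Phi_h(E^\lambda,E^\mu)\,q^{\sum\epsilon_{ij}h_{ij}}\in\Xi,$$
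where $\mu$ runs over all $r$-partitions of $n$.

Insert the first expression in (2). Only colourings $c,c'$ that are constant on the cycles $\gamma$ of $w$ contribute to the trace. For such a $c'$, Frobenius's formula gives
$$\sum_\mu\operatorname{tr}(w,E^\mu_{c'})\,s_\mu=\prod_\gamma p^{(c'(\gamma))}_{|\gamma|},$$
where $\mu$ runs over the $r$-partitions whose sizes are the content of $c'$. The sum over all $c'$ now factors over the cycles, and we obtain
$$f_\epsilon=\frac{|G_q|}{n!}\sum_{w}\ \sum_{c:\;c\circ w=c}\frac{\operatorname{tr}(w,E^\lambda_c)}{\det(q-w)}\prod_\gamma L^\epsilon_{c(\gamma),|\gamma|},\qquad L^\epsilon_{i,k}=\sum_{j=1}^rq^{k\epsilon_{ij}}p_k^{(j)}.\tag{3}$$

Formula (b) corresponds to $\epsilon_{ij}=r-\max(i,j)$. Summing a geometric series gives
$$L^\epsilon_{i,k}=P_k^{(r)}+(q^k-1)\sum_{l=i}^{r-1}q^{k(r-1-l)}P_k^{(l)} .$$
Formula (a) corresponds to $\epsilon_{ij}=1$ for $i\le j<r$ and $\epsilon_{ij}=0$ otherwise. In that case
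$$L^\epsilon_{i,k}=P_k^{(r)}+(q^k-1)\sum_{l=i}^{r-1}p_k^{(l)} .$$
The ring homomorphism $\vartheta$ sends the first expression to the second. By (3),
$$\vartheta\Bigl(\sum_\nu\langle R^-_\lambda,R^-_\nu\rangle\, s_\nu\Bigr)=\sum_\mu\Omega_{\lambda\mu}\,s_\mu .$$
Comparing coefficients of $s_\mu$ gives $\langle R^-_\lambda,R^\sharp_\mu\rangle=\Omega_{\lambda\mu}$.

By Lemma 1, the $R^-_\nu$ are integer-valued. So $\langle\ ,\ \rangle$ is positive definite on their $\mathbb Q$-span, which gives uniqueness.

Finally, suppose that $\mu^{(1)},\dots,\mu^{(r-2)}$ are empty. Every splitting of $F'$ then has $V_j=F'^j$ for $j<r$, so $R^+_\mu=R^-_\mu$ by Lemma 1. Theorem A and uniqueness give $R^\sharp_\mu=R^+_\mu$. ∎

## 5. The smallest counterexample

This section is not needed for the proofs. Take $n=2$, $r=3$, $\lambda=(-;1;1)$ and $\mu=(1;1;-)$. Both Young subgroups are trivial, so only split tori occur.

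The function $R^-_\lambda$ vanishes unless $v_1=0$. When $v_1=0$, it counts the $x$-stable lines containing $v_2$. Also
$$R^+_\mu(x,v)=q^{-1}\,\#\{\text{pairs of distinct lines }(V_1,V_2): xV_1=V_1,\ v_1\in V_1,\ v_2\in V_2\}.$$
The support of $R^-_\lambda$ in $\mathcal U$ consists of the following points, all with $v_1=0$.

| points | number | $R^-_\lambda$ | $R^+_\mu$ |
|---|---|---|---|
| $x=1,\ v_2=0$ | $1$ | $q+1$ | $q+1$ |
| $x=1,\ v_2\ne0$ | $q^2-1$ | $1$ | $1$ |
| $x\ne1,\ v_2=0$ | $q^2-1$ | $1$ | $1$ |
| $x\neq1,\ xv_2=v_2\ne0$ | $(q^2-1)(q-1)$ | $1$ | $0$ |

In (a) there are two positions, with weights $1$ and $q$, and $\Phi_h=q(q+1)$ for both. Hence
$$\langle R^-_\lambda,R^+_\mu\rangle=(q+1)(3q-1),\qquad \Omega_{\lambda\mu}=q(q+1)^2 .$$
For $t=2$ these numbers are $207$ and $648$. The value of $\Omega_{\lambda\mu}$ agrees with Shoji's own tables: multiplying the matrices in [S, 7.3] gives $\omega_{\lambda\mu}=t^7(t^3+1)^2$, and $\Omega_{\lambda\mu}=t^{-4}\omega_{\lambda\mu}$.

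**Where the printed proof fails.** The proof of [S, (3.6.2)] treats $\dim(F^j\cap V_j)$ as constant on a Bruhat double coset. It is not constant, because the complements $V_j$ are not stable under the Borel subgroup. Formula (c) contains the correct average.

**The other description of $Q^+$ does not help.** Let $X^+_{m'}$ be the set of $(x,v)$ admitting a decomposition as in (1), over $\overline{\mathbb F}_q$. In [S, Proposition 2.13], $Q^+_\mu$ is claimed to be $Q^-_\mu$ restricted to $X^+_{m'}$ and extended by zero. The second row of the table contradicts this. Taking that description as the definition does not rescue (S), because *no* function supported on $X^+_{m'}$ can replace $R^+_\mu$.

To see this, let $O$ be the set in the last row of the table. It is disjoint from $X^+_{m'}$, since the only $x$-stable line contains $v_2\ne0$. By Lemma 1, the functions $R^-_{(-;-;2)}$, $R^-_{(-;1^2;-)}$ and $R^-_{(-;-;1^2)}$ take the values $(1,0,1,0)$, $(q,q,0,0)$ and $(q,0,0,0)$ on the four rows, and vanish elsewhere. Therefore
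$$\mathbf 1_O=R^-_{(-;1;1)}-R^-_{(-;-;2)}-q^{-1}R^-_{(-;1^2;-)}-(1-q^{-1})R^-_{(-;-;1^2)} .$$
By (a), the four corresponding entries $\Omega_{\nu\mu}$ are $q(q+1)$ times $q+1$, $1$, $q$ and $1$. So any function $f$ with $\langle R^-_\nu,f\rangle=\Omega_{\nu\mu}$ for all $\nu$ satisfies
$$\sum_{z\in O}f(z)=(q+1)(q-1)^2\ne0 .$$
Any repair of $Q^+_\mu$ must therefore enlarge its support, as Theorem B does.
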